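\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\title{Majority dynamics with multiple states: a short proof of unanimity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bin}{\mathrm{Bin}}
\newcommand{\prb}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\ind}[1]{1_{\{#1\}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\la}{\boldsymbol{\lambda}}

\begin{document}

\maketitle

\begin{abstract}
Chellig and Fountoulakis proved that majority dynamics with $k$ states on $G(n,p)$, started from a
random configuration, is unanimous after three rounds with high probability when $np\gg n^{2/3}$ and $p$
is bounded away from $1$. We give a short proof of their theorem, based on a comparison of binomial
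coefficients and the Cauchy--Schwarz inequality. It also shows that two rounds suffice, and that the
lower bound on the density can be relaxed to $np\gg\sqrt{n\log n}$.
\end{abstract}

\section{Majority dynamics with $k$ states}

Let $G=(V,E)$ be a graph, let $k\geq 2$ and put $\Scal_k=\{1,\ldots,k\}$. \emph{Majority dynamics}
turns an initial configuration $S_0:V\to\Scal_k$ into a sequence of configurations $S_1,S_2,\ldots$ as
follows. Write $n_i(v;t)$ for the number of neighbours $u$ of $v$ with $S_t(u)=i$. In round $t+1$ all
vertices update simultaneously, and $S_{t+1}(v)$ is a state $i$ that maximises $n_i(v;t)$. If there are
several such states, $v$ picks one uniformly at random, independently of all other choices. We call
$S_t$ \emph{unanimous} if it is constant.

The process is a basic model for the spread of opinions in a network, and one would like to know which
networks bring about agreement. Mossel, Neeman and Tamuz~\cite{MNT} showed that good expanders do so,
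for any number of states, if one state has a sufficient initial advantage.

On the binomial random graph $G(n,p)$, most work concerns two states, with a vertex keeping its state
when there is a tie. For a uniformly random $S_0$ and $p\gg n^{-1/2}$, Benjamini, Chan, O'Donnell, Tamuz
and Tan~\cite{BCOTT} obtained unanimity within four rounds with probability bounded away from $0$.
Fountoulakis, Kang and Makai~\cite{FKM} raised this probability to $1-o(1)$. Berkowitz and
Devlin~\cite{BD} proved a central limit theorem for the outcome of the first round, and showed that three
rounds are enough when $p\gg n^{-1/3}$. Sparser graphs were treated by Chakraborti, Kim, Lee and
Tran~\cite{CKLT}, by Kim and Tran~\cite{KT} and by Jaffe~\cite{Jaffe}. Recently, Goel and Sah~\cite{GS}
proved unanimity in a bounded number of rounds whenever $np\geq n^{\eps}$ for a fixed $\eps>0$.
The effect of a very small initial lead was studied in~\cite{TV,BD,SS}.

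The case $k\geq 3$ was taken up by Chellig and Fountoulakis~\cite{CF}, whose main theorem is the subject
of this paper.

\subsection{Results}

Fix $k$ and a probability vector $\la=(\lambda_1,\ldots,\lambda_k)$ with positive entries. We write
$S_0\sim\la$ if the initial states are independent of one another and of the graph, and each equals $i$
with probability $\lambda_i$. The vertex set of $G(n,p)$ is $V_n=\{1,\ldots,n\}$, and $p=p(n)$.

\begin{theorem}[Chellig and Fountoulakis~\cite{CF}]\label{thm:CF}
Let $\eps>0$, and suppose that $np\gg n^{2/3}$ and $\limsup_{n\to\infty}p<1$. Run majority dynamics on
$G(n,p)$ from $S_0\sim\la$. If $n$ is large enough, then $S_3$ is unanimous with probability at least
$1-\eps$.
\end{theorem}

We prove the following statement. It contains Theorem~\ref{thm:CF}, because $np\gg n^{2/3}$ gives
$np^2\gg n^{1/3}$.

\begin{theorem}\label{thm:main}
Let $\eps>0$, and suppose that $np^2\gg\log n$ and $\limsup_{n\to\infty}p<1$. Run majority dynamics on
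$G(n,p)$ from $S_0\sim\la$. If $n$ is large enough, then with probability at least $1-\eps$ there is a
unique most frequent state $s$ in $S_0$, and $S_t(v)=s$ for all $v\in V_n$ and all $t\geq 2$.
\end{theorem}

\subsection{Outline of the proof and its sources}

The proof in~\cite{CF} follows the sizes of the state classes. It finds their expectations after the
first round through a multivariate local limit theorem, bounds the number of ties, and estimates the
variances. At that point all edges have been exposed, so the later rounds are handled by union bounds over
partitions of $V_n$. None of these steps is needed here. We bound directly the probability that a given
vertex takes the wrong state in the second round.

\begin{enumerate}
\item Initially some state, say $1$, leads every other state $j$ by $\Omega(\sqrt n)$
(Section~\ref{sec:initial}).
\item In the first round, a vertex $u$ is more likely to adopt $1$ than $j$, by $\Omega(\sqrt p)$. This
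follows by exchanging its numbers of neighbours in the two states. The advantage persists if $u$ is known
to be adjacent to a given vertex $v$ (Section~\ref{sec:first}).
\item In the second round, $v$ therefore sees about $np$ votes, each with bias $\Omega(\sqrt p)$. The
votes are dependent, but an edge affects only the votes of its two endpoints. This costs just a factor of
$2$ in the exponent of the Chernoff argument, so $v$ fails to adopt state $1$ with probability
$e^{-\Omega(np^2)}$. A union bound over $v$ ends the proof (Section~\ref{sec:second}).
\end{enumerate}

The individual ideas have precedents. Chellig and Fountoulakis~\cite{CF} also exchange two coordinates,
after passing to a Gaussian density. For multinomial samples, the exchange is used by Fraigniaud and
Natale~\cite{FN}, and with the exact likelihood ratio by d'Amore, Rybicki, Shimizu, Shiraga and
Vacus~\cite{ARSSV}. Counting first-round votes in the neighbourhood of one vertex is the approach
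of~\cite{FKM}, where, for two states, Chebyshev's inequality is applied to the count. Our exponential bound
rests on Finner's inequality~\cite{Finner}, and is a variant of the tail bound for read-$k$ families of
Gavinsky, Lovett, Saks and Srinivasan~\cite{GLSS}. Dumitriu, Ju and Wang~\cite{DJW} use such a bound for the
class sizes after one round, on a block model that is resampled in each round. The main point of our
argument is that it applies equally to the votes seen by a single vertex, and so controls two rounds on the
same graph.

\subsection{Notation and two inequalities}

For distinct $u,v\in V_n$, let $I_{uv}$ be the indicator that $uv$ is an edge. To break ties in the first
round, we give each vertex $u$ an independent uniformly random ordering $\pi_u$ of $\Scal_k$, and let $u$
take the earliest of the tied states. Once $S_0$ is fixed, $S_1(u)$ is thus a function of $\pi_u$ and
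$(I_{uw})_{w\neq u}$.

Let $X$ be a sum of independent random variables with values in $[-1,1]$, and let $\sigma^2>0$ be its
variance. By the Berry--Esseen theorem (see~\cite[Chapter~V]{Petrov}), the distribution function of
$(X-\E{X})/\sigma$ differs from the standard normal one by $O(1/\sigma)$, uniformly. The standard normal
density is less than $1/2$, so there is an absolute constant $C$ such that
\begin{equation}\label{eq:anti}
\prb{|X|\leq a}\leq\frac{a+C}{\sigma}\qquad\text{for all } a\geq 0.
\end{equation}

The second inequality is a special case of Finner's~\cite{Finner}. We include its proof.

\begin{lemma}\label{lem:finner}
Let $\xi_1,\ldots,\xi_N$ be independent random variables, each taking finitely many values, and let
$h_1,\ldots,h_m$ be non-negative functions of them. If each $\xi_r$ is an argument of at most two of the
functions, then
\[
\E{\prod_{i=1}^m h_i}\leq\prod_{i=1}^m\E{h_i^2}^{1/2}.
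\]
\end{lemma}

\begin{proof}
We use induction on $N$; for $N=0$ there is equality. Let $\mathbb{E}'$ denote expectation over $\xi_N$
alone, and put $g_i=(\mathbb{E}'[h_i^2])^{1/2}$. If $h_i$ does not involve $\xi_N$, then $g_i=h_i$.
Applying the Cauchy--Schwarz inequality to the remaining factors, of which there are at most two, gives
$\mathbb{E}'[\prod_i h_i]\leq\prod_i g_i$. The $g_i$ are functions of $\xi_1,\ldots,\xi_{N-1}$ that satisfy
the hypothesis, and $\E{g_i^2}=\E{h_i^2}$. Now take expectations and apply the induction hypothesis.
\end{proof}

\section{The initial configuration}\label{sec:initial}

Let $n_i=|S_0^{-1}(i)|$. For $\delta\in(0,1)$, let $\Ev_\delta$ be the event that
\[
n_i\geq 2\delta n\quad\text{and}\quad |n_i-n_j|\geq 2\delta\sqrt n
\qquad\text{for all distinct } i,j\in\Scal_k.
\]

\begin{lemma}\label{lem:initial}
Let $\eps>0$. For every sufficiently small $\delta>0$, we have $\prb{\Ev_\delta}\geq 1-\eps/2$ when $n$ is
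large enough.
\end{lemma}

\begin{proof}
Let $\lambda_{\min}=\min_i\lambda_i$. If $2\delta<\lambda_{\min}$, then the first condition holds with
probability $1-o(1)$ by the law of large numbers. For $i\neq j$, the difference $n_i-n_j$ is a sum of $n$
independent variables with values in $\{-1,0,1\}$, each of variance
\[
\lambda_i+\lambda_j-(\lambda_i-\lambda_j)^2\geq\lambda_i+\lambda_j-|\lambda_i-\lambda_j|
\geq 2\lambda_{\min}.
\]
By~\eqref{eq:anti} and the union bound, the second condition fails with probability at most
$k^2\delta/\sqrt{\lambda_{\min}}+o(1)$.
\end{proof}

Given $\eps$, fix $\delta$ as in the lemma, small enough that also $p\leq 1-\delta$ for all large $n$, and
set
\[
\gamma=\frac{\delta^2}{32k^2}.
\]
In Sections~\ref{sec:first} and~\ref{sec:second} we condition on an arbitrary $S_0$ satisfying
$\Ev_\delta$, and relabel the states so that $n_1$ is the largest class size. We assume that $n$ is large
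in terms of $k$, $\delta$ and the sequence $p(n)$ only.

\section{The state of a vertex after one round}\label{sec:first}

Fix a vertex $u$. Let $m_i=|S_0^{-1}(i)\setminus\{u\}|$ and $Y_i=n_i(u;0)$. The coordinates of
$Y=(Y_1,\ldots,Y_k)$ are independent, with $Y_i\sim\bin(m_i,p)$. Since $n_i-1\leq m_i\leq n_i$, we have
\begin{equation}\label{eq:sizes}
m_i\geq\delta n\ \text{ for all } i,\qquad m_1-m_j\geq\delta\sqrt n\ \text{ for all } j\neq 1.
\end{equation}

\subsection{The bias towards the leading state}

\begin{lemma}\label{lem:bias}
For every $j\neq 1$, we have $\prb{S_1(u)=1}-\prb{S_1(u)=j}\geq 2\gamma\sqrt p$.
\end{lemma}

\begin{proof}
Put $\theta=e^{-\delta/\sqrt n}$. By~\eqref{eq:sizes}, $m_j/m_1\leq 1-\delta/\sqrt n\leq\theta$. For a
vector $y$ of $k$ non-negative integers, let $\hat y$ be obtained by exchanging $y_1$ and $y_j$. We claim
that
\begin{equation}\label{eq:swap}
\prb{Y=\hat y}\leq\theta^{\,y_1-y_j}\,\prb{Y=y}\qquad\text{whenever } y_1\geq y_j.
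\end{equation}
We may assume that the left-hand side is positive. Then $y_j\leq y_1\leq m_j\leq m_1$, so $\prb{Y=y}$ is
positive too. The powers of $p$ and $1-p$ in the two probabilities agree, and hence
\[
\frac{\prb{Y=\hat y}}{\prb{Y=y}}
=\frac{\binom{m_1}{y_j}\binom{m_j}{y_1}}{\binom{m_1}{y_1}\binom{m_j}{y_j}}
=\prod_{r=y_j}^{y_1-1}\frac{m_j-r}{m_1-r}
\leq\left(\frac{m_j}{m_1}\right)^{y_1-y_j}.
\]
This proves~\eqref{eq:swap}.

Let $w_i(y)$ be the probability that a vertex with neighbour counts $y$ adopts state $i$. The update rule
is symmetric in the states, so $w_j(\hat y)=w_1(y)$. Moreover, $w_1(y)=0$ unless $y_1\geq y_j$.
Therefore~\eqref{eq:swap} gives
\[
\prb{S_1(u)=j}=\sum_y w_j(\hat y)\,\prb{Y=\hat y}\leq\sum_y w_1(y)\,\theta^{\,y_1-y_j}\,\prb{Y=y},
\]
that is,
\begin{equation}\label{eq:gain}
\prb{S_1(u)=1}-\prb{S_1(u)=j}\geq\E{\ind{S_1(u)=1}\left(1-\theta^{\,Y_1-Y_j}\right)}.
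\end{equation}
The variable inside the expectation is non-negative, since $S_1(u)=1$ forces $Y_1\geq Y_j$. As $j\neq 1$
was arbitrary, it follows that $\prb{S_1(u)=1}\geq 1/k$.

The variance $\sigma^2=(m_1+m_j)p(1-p)$ of $Y_1-Y_j$ satisfies $\delta^2np\leq\sigma^2\leq n$, and in
particular $\sigma\to\infty$. With $a=\sigma/(4k)$, inequality~\eqref{eq:anti} gives
$\prb{|Y_1-Y_j|\leq a}\leq 1/(2k)$. So with probability at least $1/(2k)$ we have both $S_1(u)=1$ and
$Y_1-Y_j>a$. Using $1-e^{-x}\geq x/2$ for $x\in[0,1]$, we see that the right-hand side
of~\eqref{eq:gain} is at least
\[
\frac{1-\theta^{a}}{2k}\geq\frac{\delta a}{4k\sqrt n}=\frac{\delta\sigma}{16k^2\sqrt n}
\geq 2\gamma\sqrt p.\qedhere
\]
\end{proof}

\subsection{The bias seen along an edge}

Fix $j\neq 1$ and define the \emph{vote} of $u$ as $f_u=\ind{S_1(u)=1}-\ind{S_1(u)=j}$.

\begin{lemma}\label{lem:edge}
For every vertex $v\neq u$, we have $\E{I_{uv}f_u}\geq\gamma p^{3/2}$.
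\end{lemma}

\begin{proof}
Let $\ell=S_0(v)$. The vote $f_u$ depends on the edges only through $Y$. By symmetry, $\E{I_{uw}f_u}$ is
therefore the same for all $m_\ell$ vertices $w\neq u$ with $S_0(w)=\ell$. Averaging over these vertices,
\[
\E{I_{uv}f_u}=\frac{\E{Y_\ell f_u}}{m_\ell}=p\,\E{f_u}+\frac{\E{(Y_\ell-m_\ell p)f_u}}{m_\ell}.
\]
Since $|f_u|\leq 1$, the last numerator is at most $\mathrm{Var}(Y_\ell)^{1/2}\leq\sqrt{m_\ell p}$ in
absolute value. By Lemma~\ref{lem:bias} and~\eqref{eq:sizes},
\[
\E{I_{uv}f_u}\geq 2\gamma p^{3/2}-\sqrt{\frac{p}{\delta n}}
=p^{3/2}\left(2\gamma-\frac{1}{\sqrt{\delta np^2}}\right).
\]
The lemma follows because $np^2\to\infty$.
\end{proof}

\section{The second round}\label{sec:second}

\begin{lemma}\label{lem:second}
For every $v\in V_n$ and every $j\neq 1$,
\[
\prb{n_1(v;1)\leq n_j(v;1)}\leq\exp\left(-\gamma^2(n-1)p^2/8\right).
\]
\end{lemma}

\begin{proof}
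For $u\neq v$ put $X_u=I_{uv}f_u$, so that
\[
n_1(v;1)-n_j(v;1)=\sum_{u\neq v}X_u.
\]
We have $|X_u|\leq 1$ and $\E{X_u^2}\leq p$, while $\E{X_u}\geq\gamma p^{3/2}$ by Lemma~\ref{lem:edge}.
Take $\tau=\gamma\sqrt p/2$. Since $e^x\leq 1+x+x^2$ for $|x|\leq 1$,
\[
\E{e^{-\tau X_u}}\leq 1-\tau\gamma p^{3/2}+\tau^2p=1-\gamma^2p^2/4\leq e^{-\gamma^2p^2/4}.
\]
Each $X_u$ is a function of $\pi_u$ and $(I_{uw})_{w\neq u}$. Thus each ordering is an argument of at most
one of the $X_u$, and each edge indicator is an argument of at most two. By Markov's inequality and
Lemma~\ref{lem:finner},
\[
\prb{\sum_{u\neq v}X_u\leq 0}\leq\E{\prod_{u\neq v}e^{-\tau X_u/2}}
\leq\prod_{u\neq v}\E{e^{-\tau X_u}}^{1/2}\leq e^{-\gamma^2(n-1)p^2/8}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $np^2\gg\log n$, we have $kn\exp(-\gamma^2(n-1)p^2/8)\leq\eps/2$ for large $n$. So, by
Lemma~\ref{lem:second} and the union bound, with conditional probability at least $1-\eps/2$ we have
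\[
n_1(v;1)>n_j(v;1)\qquad\text{for all } v\in V_n \text{ and all } j\neq 1.
\]
On this event every vertex adopts state $1$ in the second round. The strict inequality also shows that
every vertex has a neighbour, so no vertex changes its state afterwards. This holds for each $S_0$
satisfying $\Ev_\delta$, and $\prb{\Ev_\delta}\geq 1-\eps/2$ by Lemma~\ref{lem:initial}.
\end{proof}

\section{Conclusions and open questions}

Chellig and Fountoulakis~\cite{CF} suggested that their theorem might extend to $p\gg n^{-1/2}$.
Theorem~\ref{thm:main} reaches this density up to a factor of $\sqrt{\log n}$. The logarithm enters only
in the final union bound, as Lemma~\ref{lem:second} needs just $np^2\to\infty$. Under this weaker
assumption, the lemma and Markov's inequality show that the proportion of vertices holding the initially
most frequent state after two rounds tends to $1$ in probability. We have not determined whether a third
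round then gives unanimity.

For sparser graphs the argument does not apply, because the state of a vertex after two rounds depends on
edges that are not incident with it. It would be interesting to know whether the theorem of Goel and
Sah~\cite{GS} for $np\geq n^{\eps}$ remains true with more than two states.

\end{document}
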